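\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\st}{^{\star}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\err}{err}

\title[The error of the Hermitian reduction]{Brown measure of polynomials in free variables: sharp error bounds for the Hermitian reduction method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Brown measure, Hermitian reduction, subordination, small singular values}
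\subjclass{46L54 (Primary), 15B52, 46L10 (Secondary)}

\begin{document}

\begin{abstract}
Belinschi, \'Sniady and Speicher obtain the Brown measure of a polynomial in $\star$-free variables as a limit $\epsilon\to0$ of regularized measures, and ask whether the accuracy and the speed of this procedure can be controlled. For normal variables and polynomials which can be evaluated in $2n$ steps, we show that the error in the logarithmic potential is $O(\epsilon^{2/(np)})$ in $L^p$ for every $p>4$. The bound is uniform in the distributions of the variables, and its order is optimal for all $n$ and $p>4$. It leads to an algorithm with polynomially many steps and identifies the atoms of the Brown measure. For non-normal variables we prove a sharp comparison with every other coupling of the same variables, and we show that convergence at a power rate holds in a free product if and only if it holds in each factor.
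\end{abstract}

\maketitle

\section{Introduction}

\subsection{Brown measure}
Let $\A$ be a von Neumann algebra with a faithful normal tracial state $\phi$. For $T\in\A$ put
\[
\log\Delta_\epsilon(T)=\tfrac12\phi\big(\log(T\st T+\epsilon^2)\big).
\]
As $\epsilon\downarrow0$, $\Delta_\epsilon(T)$ decreases to the Fuglede--Kadison determinant $\Delta(T)$. The Brown measure \cite{Brown} and its regularization are
\[
\mu_T=\frac1{2\pi}\nabla^2_\lambda\log\Delta(T-\lambda),\qquad
\mu_{\epsilon,T}=\frac1{2\pi}\nabla^2_\lambda\log\Delta_\epsilon(T-\lambda).
\]
For polynomials in free variables, $\mu_T$ is the expected limit of the eigenvalue distributions of the corresponding random matrices. For GUE and Wigner matrices this was conjectured in \cite{BSS}. It was recently proved by Collins, Kitagawa, Miyagawa, Yuan and Zhong \cite{CKMYZ} in the GUE case, and by Han \cite{Han} for Wigner matrices under density and moment assumptions.

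\subsection{Hermitian reduction. The question of accuracy}
The general result of Belinschi, \'Sniady and Speicher \cite{BSS} is an algorithm which produces $\mu_T$, for any polynomial $T$ in $\star$-free variables, from the $\star$-distributions of the variables. A fixed point iteration gives $\mu_{\epsilon,T}$, and then $\epsilon$ is sent to zero. Neither limit comes with an estimate, and the problem of controlling speed and accuracy is raised in \cite[Section 4.1]{BSS}. The quantity to be bounded is
\[
\err_\epsilon(T-\lambda)=\log\Delta_\epsilon(T-\lambda)-\log\Delta(T-\lambda)\ge0,
\]
which is the logarithmic potential of $\mu_{\epsilon,T}-\mu_T$. For a general operator it can tend to zero arbitrarily slowly.

More is known for special distributions. For semicircular variables there are finite-dimensional formulas for the determinant \cite{MS,Kargin} and a convergent algorithm for the Brown measure \cite{CKMYZ}. Hoffmann, Mai and Speicher \cite{HMS} give a certified iteration for semicircular pencils, whose a priori length is exponential in the size of the pencil. Power bounds on small singular values follow from algebraicity \cite{SS} or from finiteness of free Fisher information \cite{BM}. Our estimates assume no smoothness or algebraicity of the distributions.

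\subsection{The main tools: $\mathbf{(i)}$ positive linearization}
Fix free von Neumann subalgebras $\A_1,\dots,\A_k$ of $\A$. We say that $T$ has \emph{length at most $s$, with bound $K\ge1$,} if
\begin{equation}\label{eq:program}
z_1=1,\qquad z_{j+1}=\sum_{l\le j}a_{jl}z_l\quad(1\le j\le s),\qquad T=z_{s+1},
\end{equation}
where $\|a_{jl}\|\le K$ and, for each $j$, the coefficients $a_{j1},\dots,a_{jj}$ lie in a single $\A_i$. A $\star$-polynomial written as a formula with $s\ge1$ occurrences of variables has length at most $s$: apply the formula to the vector $1$, one variable at a time.

The recursion gives an $s\times s$ linearization $L$ in which every row involves only one algebra. Hence $L\st L$ is itself a sum of free positive matrices, and subordination \cite{V,BMS} can be used with positive definite arguments.

\subsection{The main tools: $\mathbf{(ii)}$ comparison of couplings}
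A \emph{coupling} is a tracial $W\st$-probability space containing trace-preserving copies of $\A_1,\dots,\A_k$. We write $T'$ for the result of \eqref{eq:program} in a coupling. Arizmendi, C\'ebron, Speicher and Yin \cite{ACSY} showed that a polynomial in normal variables has its smallest kernel when the variables are free. We prove a quantitative counterpart for small singular values. To study exact kernels, Belinschi, Bercovici and Liu \cite{BBL} compress to the support of the expectation of the kernel projection. We adapt this idea by cutting the matrix-valued Cauchy transform at the gaps between its eigenvalues.

\subsection{Overview of this article and statement of results}
Sections \ref{sec:prelim} and \ref{sec:lin} contain the preliminaries and the linearization.

In Section \ref{sec:comparison} we show, for arbitrary algebras and an arbitrary coupling, that
\[
\err_\epsilon(T)\le C\,\|(T')^{-1}\|_2\,\epsilon^{1/s}.
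\]
The exponent is optimal for every even $s$ (Theorem \ref{thm:comparison}).

In Section \ref{sec:normal} we treat normal variables, that is, commutative $\A_i$. If $T$ has length at most $2n$ and $\D$ is the unit disc, then
\[
\|\err_\epsilon(T-\lambda)\|_{L^p(\D)}\le C(n,K,p)\,\epsilon^{2/(np)}\qquad(4<p<\infty),
\]
and this order is attained (Theorem \ref{thm:normal}). Other discs are reached by an affine change of $T$. We also find that $\mu_T(\{\lambda\})$ is the dimension of $\ker(T-\lambda)^n$. This gives the precise relation, left open in \cite{BSS}, between eigenvalues and atoms for such $T$.

In Section \ref{sec:algorithm} we give an iteration whose length is polynomial in $\log(1/\epsilon)$. For normal variables it computes $\mu_T$ in polynomially many steps (Theorem \ref{thm:algorithm}).

In Section \ref{sec:general} we return to arbitrary variables and prove that convergence at a power rate passes to free products (Theorem \ref{thm:general}). In particular it holds for all polynomials without adjoints in $\star$-free $x_1,\dots,x_k$ if and only if it holds for each $x_i$.

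In Section \ref{sec:final} we discuss what remains undetermined.

\section{Preliminaries}\label{sec:prelim}

\subsection{Small singular values}
For matrices over $\A$ we write $\Tr$ for $\Tr\otimes\phi$, $\|\cdot\|_p$ for the associated norms, and $\E$ for the entrywise application of $\phi$. Subspaces are identified with their projections. For a possibly rectangular $A$ put
\begin{gather*}
N_A(t)=\Tr 1_{[0,t]}(|A|),\qquad r_A(t)=\Tr 1_{(t,\infty)}(|A|),\\
\nu_A(t)=t^2\Tr(t^2+A\st A)^{-1},
\end{gather*}
and $\rank A=r_A(0)$. Then $N_A\le2\nu_A$, $\nu_A(ct)\le\max(1,c^2)\nu_A(t)$, and
\begin{equation}\label{eq:err}
\err_\epsilon(A):=\tfrac12\Tr\log(1+\epsilon^2|A|^{-2})=\int_0^\epsilon\nu_A(t)\,\frac{dt}t.
\end{equation}
We use freely the minimax principle, H\"older's inequality and the rules
\[
r_{A+B}(t+u)\le r_A(t)+r_B(u),\qquad r_{BAC}(\|B\|\|C\|t)\le r_A(t);
\]
see \cite{FK}. If $A$ depends holomorphically on a parameter, with derivative $\dot A$, then
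\[
\partial\bar\partial\Tr\log(t^2+A\st A)=t^2\Tr\big[(t^2+A\st A)^{-1}\dot A\st(t^2+AA\st)^{-1}\dot A\big]\ge0.
\]
Thus $\Tr\log(t^2+A\st A)$ is plurisubharmonic for $t>0$, and so is its decreasing limit at $t=0$.

\subsection{Subordination for positive arguments}
Call a matrix $L$ with $s$ columns \emph{separated} if its rows can be grouped into blocks $a_1,\dots,a_k$, where $a_i$ has entries in $\A_i$. Then
\[
X=L\st L=X_1+\dots+X_k,\qquad X_i=a_i\st a_i,
\]
and the $X_i$ are free over $\M_s(\C)$. Let $b\in\M_s(\C)$ have $\Im b>0$. Voiculescu's theorem \cite[Theorem 3.8]{V} says that the conditional expectation of $(b+X)^{-1}$ onto the von Neumann algebra generated by $\M_s(\C)$ and $X_i$ is $(\omega_i+X_i)^{-1}$ for some $\omega_i\in\M_s(\C)$. By norm continuity this persists for $b>0$, which we assume from now on. Since $(b+X)^{-1}\le(b+X_i)^{-1}$, we have $\omega_i\ge b$.

Put $G=\E(b+X)^{-1}$ and $h_i(\omega)=(\E(\omega+X_i)^{-1})^{-1}-\omega$. Summing the identities $\E[X_i(b+X)^{-1}]=1-\omega_iG$ gives
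\begin{equation}\label{eq:sub}
G^{-1}=\omega_i+h_i(\omega_i)=b+\sum_jh_j(\omega_j).
\end{equation}
By the variational formula for a Schur complement,
\[
\langle h_i(\omega)v,v\rangle=\min\big\{\langle\omega\zeta,\zeta\rangle+\|a_i(v+\zeta)\|^2:\ \zeta\in L^2(\A_i)^s,\ \E\zeta=0\big\}.
\]
Hence $0\le h_i\le\E X_i$, the map $h_i$ is increasing, and $h_i(c\omega)\le ch_i(\omega)$ for $c\ge1$.

\section{Linearization}\label{sec:lin}

Given \eqref{eq:program}, let $L$ be the $s\times s$ matrix with rows $(a_{j1},\dots,a_{jj},-1,0,\dots,0)$ for $j<s$ and last row $(a_{s1},\dots,a_{ss})$. It is separated, and we may assume $k\le s$. Passing from $T$ to $T-\lambda$ changes only $a_{s1}$. Until the end of Section \ref{sec:algorithm}, $C$ denotes a constant at most $(2sK)^{cs}$, with $c$ absolute.

Let $B$ be the unitriangular matrix given by $(Bv)_1=v_1$ and $(Bv)_{j+1}=-(Lv)_j$. Then
\[
LB^{-1}u=\Big(-u_2,\dots,-u_s,\ Tu_1+\sum_{l\ge2}c_lu_l\Big)
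\]
for some $c_l$ of norm at most $C$. Therefore $L=A\operatorname{diag}(T,1,\dots,1)B$, where $A$ is a signed permutation of a unitriangular matrix and $A^{\pm1},B^{\pm1}$ have norm at most $C$. It follows that
\begin{equation}\label{eq:lin}
\Tr\log|L|=\log\Delta(T),\qquad C^{-1}\nu_T(t)\le\nu_L(t)\le C\nu_T(t)\quad(0<t\le1).
\end{equation}
The last inequality uses $t^2\le(1+\|T\|^2)\nu_T(t)$. The same statements hold for $L'$ and $T'$ in any coupling. In a commutative coupling, $\det L'=\pm T'$. Dividing $L$ by $sK$ affects only the constants in these inequalities, so in the next two sections we assume $\|L\|\le1$.

\section{Polynomials in free variables and their couplings}\label{sec:comparison}

Let $L$ be any separated matrix with $s$ columns and $\|L\|\le1$. Take $b=t^2$ with $0<t\le1$, and write
\[
h_i=h_i(\omega_i),\qquad \theta=\nu_L(t)=t^2\Tr G.
\]
Let $g_1\le\dots\le g_s$ be the eigenvalues of $G$, and put $g_0=1/2\le g_1$. Fix a corresponding orthonormal eigenbasis, and let $\Pi_j$ be the span of its last $s-j$ vectors. By \eqref{eq:sub},
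\begin{equation}\label{eq:budget}
\sum_i\Tr(\Pi_jh_iG)=s-j-t^2\Tr(\Pi_jG)\le s-j-\frac\theta s\qquad(0\le j<s).
\end{equation}
The summands on the left are nonnegative. We shall bound them from below.

\subsection{Estimates in one algebra}
Fix $i$, omit it from the notation, and put $R=(\omega+a\st a)^{-1}$, so that $\E R=G$. We have $\Tr(hG)=\Tr(aRa\st)$ and $aRa\st=1-(1+a\omega^{-1}a\st)^{-1}$. Since $\omega\le G^{-1}$,
\begin{equation}\label{eq:start}
\Tr(hG)\ge\Tr\big[1-(1+aGa\st)^{-1}\big].
\end{equation}
For a proper subspace we use the following substitute.

\begin{lemma}\label{lem:cut}
Let $\Pi$ be a scalar projection commuting with $G$, and let $c$ be a matrix over $\A_i$ with $\Pi c=c$ and $cac=c$. Then
\[
\Tr(ca)-\Tr(\Pi hG)\le2\sqrt s\,\Big(\|G^{-1/2}c\|_2+\|G^{-1/2}ca(1-\Pi)G^{1/2}\|_2\Big).
\]
\end{lemma}

\begin{proof}
Put $w=(\Pi\omega\Pi)^{1/2}$ and $J=\omega^{1/2}\Pi w^{-1}$, the inverse being taken on $\Pi$. Then $J$ is a partial isometry and $\|wG^{1/2}\|\le1$. Set
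\[
Z=wR\omega^{1/2}J,\qquad \alpha=\Tr(w^2G)=\Tr\Pi-\Tr(\Pi hG).
\]
Since $\Pi$ commutes with $G$, we have $\Tr Z=\Tr(\Pi G\omega\Pi)=\alpha$. Since $R\omega R\le R$, we also have $\|Z\|_2^2\le\alpha$.

The matrix $f=ca\Pi$ is an idempotent with $f=\Pi f\Pi$ and $\Tr f=\Tr(ca)$. Let $Z_1=wfR\omega^{1/2}J$, and let $q$ be the range projection of $Z-Z_1$. This difference factors through the idempotent $\Pi-f$, so $\Tr q\le\Tr\Pi-\Tr(ca)$. Moreover
\[
\alpha=\Tr(qZ)+\Tr((1-q)Z_1)\le\tfrac12(\Tr q+\alpha)+\|Z_1\|_1.
\]
Thus the left side of the claimed inequality is at most $2\|Z_1\|_1$. Finally,
\[
Z_1=wG^{1/2}\big[G^{-1/2}c\cdot aR\omega^{1/2}-G^{-1/2}ca(1-\Pi)G^{1/2}\cdot G^{-1/2}R\omega^{1/2}\big]J.
\]
Here $aR\omega^{1/2}$ is a contraction with $s$ columns, and $\|G^{-1/2}R\omega^{1/2}\|_2^2\le\Tr(G^{-1}R)=s$. H\"older's inequality finishes the proof.
\end{proof}

\subsection{The gaps in the spectrum of $G$}
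For a scalar projection $\Pi$ of rank $d$, put $A_\Pi=a_1\Pi\oplus\dots\oplus a_k\Pi$. Let $\mu_u(A_\Pi)$, $u\ge0$, be its decreasing singular value function, and define
\[
D_\delta=\sup_\Pi\int_0^{d}\frac{\delta^2\,du}{\delta^2+\mu_u(A_\Pi)^2}.
\]
This number does not depend on the relative position of the algebras. Note that
\begin{equation}\label{eq:deficiency}
\big|\{u<d:\mu_u(A_\Pi)\le\sigma\}\big|=\big(d-r_{A_\Pi}(\sigma)\big)_+.
\end{equation}

\begin{proposition}\label{prop:key}
For $0<\delta\le1$ we have $\nu_L(\delta^s)^2\le C_0D_\delta$, where $C_0$ is polynomial in $s$ and $k$.
\end{proposition}

\begin{proof}
Take $t=\delta^s$ and $D=D_\delta$. As $\theta\le s$, we may suppose $\theta>4sD$. Replacing the $\A_i$ by free copies of $\A_i\otimes L^\infty[0,1]$ changes neither side, and allows us to split spectral projections into pieces of any trace.

Let $\Pi=\Pi_j$ with $1\le j<s$. Truncate the matrices $a_i\Pi$ so that together they retain exactly the singular values $\mu_u(A_\Pi)$ with $u<s-j$ which exceed $\delta$. The pseudo-inverses $c_i$ of the truncations satisfy
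\[
\sum_i\Tr(c_ia_i)\ge s-j-2D,\qquad\sum_i\|c_i\|_2^2\le2D/\delta^2.
\]
Since $g_j\ge1/2$, Lemma \ref{lem:cut} and \eqref{eq:budget} give
\[
\frac\theta s\le2D+\frac7\delta\Big(\frac{ksD\,g_j}{g_{j+1}}\Big)^{1/2}.
\]
Hence $g_{j+1}\le Qg_j$, where $Q=196ks^3D/(\delta\theta)^2$.

For $j=0$, the equality in \eqref{eq:budget} and \eqref{eq:start} give
\[
\theta\le\int_0^s\frac{du}{1+g_1\mu_u(A_1)^2}\le D\max\Big(1,\frac1{g_1\delta^2}\Big),
\]
so $g_1\le\theta Q$. Therefore $\theta\le st^2g_s\le s\theta(\delta^2Q)^s$. This implies $\delta^2Q\ge1/2$, which is the assertion.
\end{proof}

\subsection{The comparison}
In any coupling, $r_{L'\Pi}(k\sigma)\le r_{A_\Pi}(\sigma)$. So \eqref{eq:deficiency} is at most $N_{L'}(k\sigma)$, and integration in $\sigma$ gives $D_\delta\le k^2\nu_{L'}(\delta)$. Together with \eqref{eq:lin} and \eqref{eq:err}, this proves our first result.

\begin{theorem}\label{thm:comparison}
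Let $\A_1,\dots,\A_k$ be arbitrary free subalgebras, and let $T$ have length at most $s$ with bound $K$. For every coupling and all $0<\delta,\epsilon\le1$,
\[
\nu_T(\delta^s)^2\le C\,\nu_{T'}(\delta),\qquad \err_\epsilon(T)\le C\,\|(T')^{-1}\|_2\,\epsilon^{1/s}.
\]
\end{theorem}

\begin{remark}
The exponent $1/s$ is optimal for $s=2m$. Let $p,q$ be free projections of trace $1/2$. Then $T=(p+q)^m$ has length at most $2m$, and the coupling $q'=1-p'$ gives $T'=1$. On the other hand $p+q$ has the arcsine law on $[0,2]$, so $N_T(\epsilon)$ and $\err_\epsilon(T)$ are of order $\epsilon^{1/(2m)}$.
\end{remark}

\section{Brown measure of polynomials in free normal variables}\label{sec:normal}

Assume now that $\A_i=L^\infty(\Omega_i)$, and use the independent coupling on $\Omega_1\times\dots\times\Omega_k$. Then $T'$ is an ordinary complex random variable. We shall see that independence controls two consecutive gaps at once, which halves the exponent $s$.

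\subsection{Two consecutive gaps}
Let $L$ be square, keep the notation of Section \ref{sec:comparison}, and put
\[
H(\gamma)=\E\frac{\gamma^2}{\gamma^2+|\det L'|^2}.
\]

\begin{lemma}\label{lem:two}
Let $0\le j\le s-2$ and $\gamma=(g_j/g_{j+2})^{1/2}$. Then $\theta^4\le CH(\gamma)$. If $j=0$, then $\theta^3\le CH(\gamma)$.
\end{lemma}

\begin{proof}
Write $\Pi=\Pi_{j+1}$ and $\widetilde\Pi=\Pi_j$. Their ranks are $d=s-j-1$ and $d+1$, and they differ by one eigenvector $e$. Put
\[
x_i=\Tr(\Pi h_iG),\qquad\tilde x_i=\Tr(\widetilde\Pi h_iG).
\]
For $r\ge1$, let $\sigma_i(2r)$ and $\sigma_i(2r-1)$ be the $r$th largest singular values of $a_i\Pi$ and $a_i\widetilde\Pi$ respectively, viewed as functions on $\Omega_i$. They are zero beyond the rank. Put $\sigma_i(0)=1$. By interlacing, $\sigma_i(\ell)$ decreases with $\ell$. Finally set
\[
\gamma_\ell=\begin{cases}(g_{j+1}/g_{j+2})^{1/2},&\ell\text{ even},\\(g_j/g_{j+1})^{1/2},&\ell\text{ odd},\end{cases}
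\qquad
\psi_i(\ell)=\min\Big(1,\frac{\gamma_\ell}{\sigma_i(\ell)},\frac\gamma{\sigma_i(\ell+1)}\Big).
\]

\emph{Step 1.} We claim that for $1\le r\le s+1$,
\begin{equation}\label{eq:levels}
r-x_i\le C_1\|\psi_i(2r)\|_2,\qquad r-\tilde x_i\le C_1\|\psi_i(2r-1)\|_2,
\end{equation}
with $C_1$ polynomial in $s$. We apply Lemma \ref{lem:cut} to $\Pi$ and to $\widetilde\Pi$ respectively, choosing $c$ measurably according to the term which attains the minimum in $\psi_i$.

Where $\psi_i=1$, take $c=0$. This loses at most $r\|\psi_i\|_2$ in $\Tr(ca_i)$. Where the second term is minimal, take the pseudo-inverse of the rank $r$ truncation of $a_i\Pi$, respectively $a_i\widetilde\Pi$.

Suppose the third term is minimal. For $\ell=2r-1$, use the rank $r$ truncation of $a_i\Pi$. Its pseudo-inverse has norm $1/\sigma_i(2r)$ and range in $\Pi$. For $\ell=2r$, there is an $(r+1)$-dimensional space of row vectors $y$ with $|ya_i\widetilde\Pi|\ge\sigma_i(2r+1)|y|$. It has an $r$-dimensional subspace $q$ on which $ya_ie=0$. The pseudo-inverse $c$ of $qa_i\Pi$ has norm at most $1/\sigma_i(2r+1)$, and $ca_ie=0$. In both cases the range of $c$ lies where $G\ge g_{j+2}$, and the factor $G^{1/2}$ in Lemma \ref{lem:cut} acts only where $G\le g_j$. This yields the factor $\gamma$ and proves \eqref{eq:levels}.

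If $j=0$, then $\widetilde\Pi=1$. The $r$th eigenvalue of $a_iGa_i\st$ is at least $g_1\sigma_i(2r-1)^2$ and at least $g_2\sigma_i(2r)^2$. So \eqref{eq:start} gives the stronger bound
\begin{equation}\label{eq:levels0}
r-\tilde x_i\le2r\|\psi_i(2r-1)\|_2^2.
\end{equation}

\emph{Step 2.} There are integers $1\le r_i\le s+1$ with $\sum(r_i-1)<d$ such that $r_i-x_i\ge1/k$, except possibly for one index, where $r_i-x_i\ge\theta/(ks)$. Indeed, start with $r_i=\lceil x_i+1/k\rceil$. By \eqref{eq:budget}, $\sum(r_i-1)\le d$. If equality holds, then $r_i-1-x_i\ge\theta/(ks)$ for some $i$, and we lower this $r_i$ by one.

Choose $\tilde r_i$ in the same way for $\widetilde\Pi$, and put $u_i=\min(2r_i,2\tilde r_i-1)$. Then
\begin{equation}\label{eq:u}
\sum_i\lfloor(u_i-1)/2\rfloor<d,\qquad\sum_i\lfloor u_i/2\rfloor<d+1.
\end{equation}
At most one even $u_i$ and one odd $u_i$ come from an exceptional choice. By independence and \eqref{eq:levels},
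\begin{equation}\label{eq:lower}
\Big\|\prod_i\psi_i(u_i)\Big\|_2=\prod_i\|\psi_i(u_i)\|_2\ge\theta^2/C.
\end{equation}
For $j=0$, \eqref{eq:levels0} improves the right side to $\theta^{3/2}/C$.

\emph{Step 3.} Fix a point of the product space, and expand $\det L'$ along the row blocks, using the eigenbasis of $G$ for the columns. In the largest term, block $i$ receives $m_i$ columns from $\Pi$, and one block also receives $e$. Put $\ell_i=2m_i+1$ for that block and $\ell_i=2m_i$ for the others. The blocks are contractions, so
\[
|\det L'|\le s!\prod_i\sigma_i(\ell_i),\qquad\sum_i\lfloor\ell_i/2\rfloor=d,\qquad\sum_i\lceil\ell_i/2\rceil=d+1.
\]
If $\ell_i>u_i$ for some $i$, then $\psi_i(u_i)\le\gamma/\sigma_i(\ell_i)$. Otherwise \eqref{eq:u} provides an index $i$ with $\ell_i=u_i$ even and an index $i'$ with $\ell_{i'}=u_{i'}$ odd. These indices are distinct, and
\[
\psi_i(u_i)\psi_{i'}(u_{i'})\le\frac{\gamma}{\sigma_i(\ell_i)\sigma_{i'}(\ell_{i'})}.
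\]
In either case $\prod_i\psi_i(u_i)\le\min(1,s!\,\gamma/|\det L'|)$. Comparison with \eqref{eq:lower} proves the lemma.
\end{proof}

\subsection{The optimal rate}
Let $T$ have length at most $2n$. Adding trivial steps, we may assume $s=2n$. Take $t=\delta^n$, and let $C$ be the constant of Lemma \ref{lem:two}. Suppose that $\theta^4>2sCH(\delta)$. Since $H(\gamma)\le\max(1,\gamma^2/\delta^2)H(\delta)$ and $\theta\le s$, the lemma gives
\[
\frac{g_2}{g_0}\le\frac\theta{2s\delta^2},\qquad\frac{g_{j+2}}{g_j}\le\frac1{2s\delta^2}\quad(j\ge2).
\]
Then $t^2g_s<\theta/s$, which is impossible. By Section \ref{sec:lin} we conclude that
\begin{equation}\label{eq:classical}
\nu_{T-\lambda}(\delta^n)^4\le C\,\E\frac{\delta^2}{\delta^2+|T'-\lambda|^2}\qquad(|\lambda|\le1,\ 0<\delta\le1).
\end{equation}
For $p>4$ we have
\[
\int_\C\Big(\frac{\delta^2}{\delta^2+|\lambda|^2}\Big)^{p/4}d^2\lambda=\frac{4\pi\delta^2}{p-4}.
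\]
Jensen's inequality therefore gives $\|\nu_{T-\lambda}(t)\|_{L^p(\D)}\le C_pC\,t^{2/(np)}$. By \eqref{eq:err} and Minkowski's inequality, a bound of the same form holds for $\err_t(T-\lambda)$.

For the converse, consider any $T$ with $\ker T^m\ne\ker T^{m-1}$. Then $T^{m-1}$ is bounded below on some nonzero projection $q\le\ker T^m$. For small $\lambda$, so is $S=\sum_{l<m}\lambda^lT^{m-1-l}$, and $(T-\lambda)Sq=-\lambda^mq$. Hence, for some constant $M$,
\begin{equation}\label{eq:jordan}
N_{T-\lambda}(M|\lambda|^m)\ge\phi(q)\qquad\text{for all small }\lambda.
\end{equation}
Now take orthogonal projections $e_1,\dots,e_n$ of trace $1/n$, a Haar unitary $u$ free from them, and
\[
T=\sum_{j<n}e_jue_{j+1}.
\]
Computing first the $e_{j+1}$, then the $ue_{j+1}$, and then the sum takes $2n-1$ steps. We have $T^n=0$. Moreover $T^{n-1}u^{1-n}$ is the product of the free projections $u^{j-1}e_ju^{1-j}$, so $\|T^{n-1}\|_2^2=n^{-n}\neq0$. By \eqref{eq:jordan}, $\err_\epsilon(T-\lambda)$ is bounded away from zero on a disc with radius of order $\epsilon^{1/n}$. We have obtained the main theorem.

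\begin{theorem}\label{thm:normal}
Let $\A_1,\dots,\A_k$ be commutative and free, and let $T$ have length at most $2n$ with bound $K$. For $4<p<\infty$ and $0<\epsilon\le1$,
\[
\big\|\log\Delta_\epsilon(T-\lambda)-\log\Delta(T-\lambda)\big\|_{L^p(\D)}\le C_p\,(4nK)^{cn}\,\epsilon^{2/(np)},
\]
where $c$ is absolute and $C_p$ depends only on $p$. For every $n$ there is an element of length at most $2n-1$, with $k=2$ and $K=1$, for which the left side is at least a positive multiple of $\epsilon^{2/(np)}$.
\end{theorem}

In particular, for $F\in C_c^2(\D)$ the difference $\int F\,d\mu_{\epsilon,T}-\int F\,d\mu_T$ is bounded by $\|\nabla^2F\|_{p/(p-1)}$ times the right side.

\subsection{Atoms and eigenvalues}

\begin{corollary}
Under the assumptions of Theorem \ref{thm:normal},
\[
\mu_T(\{\lambda\})=\phi\big(\ker(T-\lambda)^n\big)\qquad\text{for every }\lambda\in\C.
\]
\end{corollary}

\begin{proof}
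We may assume $\lambda=0$. Write $\langle\cdot\rangle_r$ for the average over $|z|\le r\le1$. Since $\delta^2/(\delta^2+|z|^2)\le\delta/|z|$, \eqref{eq:classical} gives
\[
\langle\nu_{T-z}(\delta^n)\rangle_r\le C(\delta/r)^{1/4},\qquad\langle\err_{r^n}(T-z)\rangle_r=O(1).
\]
The first bound contradicts \eqref{eq:jordan} with $m=n+1$. So $q=\ker T^n$ equals $\ker T^{n+1}$, and the compression $T_1$ of $T$ to $1-q$ is injective.

The determinant of a triangular operator is the product of those of its diagonal blocks \cite{Brown}. Thus $\mu_T=\phi(q)\delta_0+\rho$, where $\rho$ is the unnormalized Brown measure of $T_1$. As $(T_1-z)\st$ is a restriction of $(T-z)\st$, we have $\nu_{T_1-z}\le\nu_{T-z}$. For $r\le\sigma\le1$ it follows that
\begin{align*}
\rho(\{0\})\log\tfrac1r&\le-\tfrac12\big\langle\Tr\log(r^{2n}+|T_1-z|^2)\big\rangle_r+O(1)\\
&\le nN_{T_1}(2\sigma)\log\tfrac1r+\log\tfrac1\sigma+O(1).
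\end{align*}
Letting $r\to0$ and then $\sigma\to0$ gives $\rho(\{0\})=0$.
\end{proof}

The example above shows that the power $n$ cannot be lowered.

\section{Computation of the Brown measure}\label{sec:algorithm}

Theorem \ref{thm:normal} shows that $\epsilon$ may have to be exponentially small in the length, so we need an iteration whose cost depends on $\log(1/\epsilon)$. As in \cite{BSS}, the input is given through one-variable transforms. A \emph{query} returns $\E(\omega+X_i)^{-1}$ or $\Tr\log(\omega+X_i)$ for a given $\omega>0$. A \emph{step} is a query or an operation on $s\times s$ scalar matrices: a sum, product, inverse, real power or logarithm. We count steps, not bit operations.

\subsection{The determinant in terms of subordination}
Let the $\A_i$ be arbitrary, and let $L$ be separated with $\|L\|^2\le1/2$. The system
\begin{equation}\label{eq:system}
\omega_i=b+\sum_{j\ne i}h_j(\omega_j)
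\end{equation}
has only one positive definite solution. Indeed, if $\omega,\omega'$ are solutions and $\omega'\le c\omega$ with $c>1$, then $\omega_i'\le c\omega_i-(c-1)b$, so $c$ is not minimal. For this solution,
\begin{equation}\label{eq:logdet}
f(b):=\Tr\log(b+X)=\sum_i\Tr\log(\omega_i+X_i)+(k-1)\log\det\E(\omega_1+X_1)^{-1}.
\end{equation}
To see this, replace $b$ by $b+u$. Since $\sum\omega_i=b+u+(k-1)G^{-1}$, both sides have derivative $\Tr G$. Both equal $s\log u+o(1)$ as $u\to\infty$. For semicircular analogues of this formula see \cite{CKMYZ,Kargin}.

\subsection{An iteration with adaptive regularization}
Fix $b_0=\epsilon^2\le1/4$, $\Lambda=\log(1/b_0)$ and $0<\beta\le1/4$. For a tuple $\omega$ with $b_0\le\omega_i\le1$ define
\[
S=b_0+\sum_jh_j(\omega_j),\quad B=\beta S^{1-1/\Lambda},\quad\Phi_i(\omega)=b_0+B+\sum_{j\ne i}h_j(\omega_j).
\]
Since $b_0\le S\le3/4$, we have $\beta S\le B\le e\beta S$ and $B\le\beta$. Also $b_0\le\Phi_i\le1$ and $\Phi_i\le2B/\beta$.

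We use Thompson's metric \cite{T}: the distance from $\omega$ to $\omega'$ is the least $u$ with $e^{-u}\omega\le\omega'\le e^u\omega$. Our set of tuples is complete and has diameter $\Lambda$. If $\omega'\le e^u\omega$ with $0\le u\le\Lambda$, operator monotonicity of the power gives
\[
\Phi_i(\omega')\le e^u\big(\Phi_i(\omega)-(1-e^{-u/\Lambda})B\big)\le e^{u(1-\beta/(4\Lambda))}\Phi_i(\omega).
\]
So $\Phi$ is a strict contraction. Its fixed point solves \eqref{eq:system} with $b=b_0+B$.

At the fixed point $S\le G^{-1}$, whence $\Tr(BG)\le e\beta s$. The derivative of $u\mapsto f(b_0+e^uB)$ is
\[
\Tr\big(1+e^{-u}B^{-1/2}(b_0+X)B^{-1/2}\big)^{-1}.
\]
It increases with $u$ and equals $\Tr(BG)$ at $u=0$. Integrating over $[-\Lambda,0]$, and using $b_0+b_0B\le(1+\beta)b_0$, we get
\[
0\le f(b_0+B)-f(b_0)\le e\beta s\Lambda+\beta s\le4\beta s\Lambda.
\]
The right side of \eqref{eq:logdet} is $2ks$-Lipschitz in $\omega$. Given $0<\eta<1/2$, take $\beta=\eta/(8s\Lambda)$. Then
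\begin{equation}\label{eq:steps}
O\big(s\Lambda^2\eta^{-1}\log(ks\Lambda/\eta)\big)
\end{equation}
iterations of $\Phi$ determine $\Tr\log(\epsilon^2+L\st L)$ to within $\eta$.

\subsection{Integration against a test function}
Let the $\A_i$ be commutative, let $L_\lambda$ be the linearization of $T-\lambda$, and put $U(\lambda)=\frac12\Tr\log(\epsilon^2+L_\lambda\st L_\lambda)$. By \eqref{eq:lin} and Theorem \ref{thm:normal}, we can arrange
\[
\|U-\log\Delta(T-\lambda)\|_{L^1(\D)}\le\eta\quad\text{with}\quad\log\tfrac1\epsilon=O\big(s^2\log(2sK)+s\log\tfrac1\eta\big).
\]
After rescaling $L_\lambda$, each value of $U$ is given by the iteration above. It remains to replace $\int U\,\nabla^2F$ by a Riemann sum, where $F\in C_c^3(\D)$ and $\|F\|_{C^3}\le1$.

The function $U$ is subharmonic and $\epsilon^{-1}$-Lipschitz. For $|\lambda|\le3$ it satisfies $|U|\le M$, where $M=O(s\log(sK/\epsilon))$. By the Riesz decomposition, on $|\lambda|\le3/2$ it is the potential of a measure of mass $O(M)$ plus a harmonic function of $C^1$ norm $O(M)$.

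Consider a square grid of small mesh $\kappa$. Averaging $U$ over circles of radius $\kappa\epsilon$ changes it by at most $\kappa$, and replaces the logarithmic kernel by $\log\max(|\lambda-z|,\kappa\epsilon)$. For this kernel, the cells within $3\kappa$ of $z$ contribute $O(\kappa^2\log\frac1{\kappa\epsilon})$ to the quadrature error, and the other cells contribute $O(\kappa)$. The total error is thus $O(M^2\kappa)$, and $O(M^4/\eta^2)$ grid points suffice. We summarize.

\begin{theorem}\label{thm:algorithm}
Let $\A_1,\dots,\A_k$ be commutative and free, and let $T$ have length at most $s$ with bound $K$. For $F\in C_c^3(\D)$ with $\|F\|_{C^3}\le1$, the integral $\int F\,d\mu_T$ can be computed deterministically to within $\eta$ by a number of steps and evaluations of $\nabla^2F$ which is polynomial in $s$, $\log K$ and $1/\eta$. The polynomial does not depend on the distributions.
\end{theorem}

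\section{Brown measure of polynomials in non-normal variables}\label{sec:general}

\subsection{Regular operators}
Call a square matrix $T$ over $\A$ \emph{regular} if, for some $c>0$, the integral of $\err_\epsilon(T-\lambda)$ over every disc is $O(\epsilon^c)$.

Let $Y$ be a compact connected Riemann surface with a smooth area form. Call a measurable family $A(\zeta)$ of matrices of affiliated operators \emph{tempered} if $\int_Y\Tr|A|^p<\infty$ for some $p>0$. By H\"older's inequality, sums and products of tempered families are tempered. Likewise, a family on the Riemann sphere $\PP$ is tempered if and only if its pull-back by a nonconstant holomorphic map $Y\to\PP$ is, because the Jacobian has only finitely many zeros, each of finite order. Meromorphic functions are tempered. Since
\[
\tfrac12(\log2)N_A(\epsilon)\le\err_\epsilon(A)\le C_p\epsilon^p\Tr|A|^{-p}\qquad(0<p\le2),
\]
$T$ is regular exactly when $(T-\lambda)^{-1}$ is tempered on $\PP$.

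Let $\cA_i\subset\A_i$ be unital subalgebras, not necessarily closed or self-adjoint, and let $\cA$ be the algebra they generate. We assume that all square matrices over each $\cA_i$ are regular, and we shall deduce the same for $\cA$.

\subsection{Two lemmas on families of matrices}

\begin{lemma}\label{lem:family}
Let $M(\zeta)=1+\sum_lf_l(\zeta)B_l$, where the finitely many $B_l$ are square matrices over $\cA_i$, and the $f_l$ are meromorphic on $Y$ and vanish at a common point $\zeta_0$. Then $M^{-1}$ is tempered.
\end{lemma}

\begin{proof}
By Riemann--Roch there is a meromorphic $z$ whose only zero is $\zeta_0$, of order $m\ge1$ say, and a meromorphic $y$ with a simple zero at $\zeta_0$. The entries of $v=(1,y,\dots,y^{m-1})^{\mathsf T}$ have distinct orders at $\zeta_0$ modulo $m$, so they form a basis of the function field over $\C(z)$. Write $f_lv=F_l(z)v$. Comparing orders shows that $F_l$ has no pole at $0$ and that $F_l(0)$ is strictly upper triangular.

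Thus $\widehat M(z)=1+\sum F_l(z)\otimes B_l$ is invertible over $\cA_i$ at $z=0$. Multiplying by $\widehat M(0)^{-1}$ and by a scalar polynomial, we obtain a matrix polynomial with constant term $1$. Its inverse is a corner of $(1-zW)^{-1}$, where $W$ is its companion matrix. As $W$ is regular, $\widehat M^{-1}$ is tempered. Finally $\widehat M(z(\zeta))(v\otimes1)=(v\otimes1)M(\zeta)$, so $M^{-1}$ is the first block of $\widehat M^{-1}(v\otimes1)$.
\end{proof}

The next lemma provides a substitute for minors. Its proof is Bombieri's argument for singular sets of plurisubharmonic functions. We use the following fact \cite[Section 4.4]{Hormander}: if $u$ is plurisubharmonic on $\C^m$ and $u(\xi_0)>-\infty$, then there is an entire $q$ with $q(\xi_0)=1$ and $\int|q|^2e^{-u}(1+|\xi|^2)^{-3m}<\infty$.

\begin{lemma}\label{lem:minors}
Let $A(\xi)$ be a polynomial on $\C^m$ whose coefficients are matrices over $\A$, and let $d\ge0$. There are finitely many scalar polynomials $q_l$ with common zero set $\{\rank A(\xi)\le d\}$ such that, uniformly for bounded $\xi$ and $0<\sigma\le1$,
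\[
r_{A(\xi)}(\sigma)\le d\quad\Longrightarrow\quad q_l(\xi)=O(\sigma).
\]
\end{lemma}

\begin{proof}
Suppose $\rank A(\xi_0)>d$. Choose a projection $p$ of trace $d+c$, $c>0$, on which $A(\xi_0)$ is bounded below. Put $u(\xi)=\Tr\log|A(\xi)p|$, computed in the corner of $p$. This function is plurisubharmonic, finite at $\xi_0$, and bounded above by a multiple of $\log(2+|\xi|)$.

Apply the quoted fact to $Nu$, where $Nc=2m+2$. The resulting $q$ has polynomial growth, so it is a polynomial. If $r_{A(\xi)}(\sigma)\le d$, then $u\le c\log\sigma+O(1)$ on the ball of radius $\sigma$ about $\xi$. The mean value inequality then gives $|q(\xi)|^2=O(\sigma^{Nc-2m})=O(\sigma^2)$. In particular $q$ vanishes on $\{\rank A\le d\}$. Now let $\xi_0$ vary and use Hilbert's basis theorem.
\end{proof}

\subsection{A flag of tight subspaces}
Let $T\in\M_n(\cA)$. Applying $T$ to a vector by a recursion like \eqref{eq:program}, with $n$ inputs, we obtain a separated square matrix
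\[
L=\begin{bmatrix}B\\ \xi_0P-\xi_1J\end{bmatrix},\qquad\lambda=\xi_1/\xi_0\in\PP,
\]
of some size $s$. The rows of $B$ express the recursion, and the scalar matrices $J$ and $P$ read off the input and the output. Each row has entries in one $\cA_i$. At $\lambda=\infty$ the matrix is invertible over $\cA$, being triangular with nonzero scalar diagonal after a permutation of the rows. For $\xi_0=1$, $(T-\lambda)^{-1}$ is a corner of $L^{-1}$. We take $|\xi|=1$, rescale by a constant so that $\|L\|\le1$, and show that $L^{-1}$ is tempered.

Call $V\subset\C^s$ \emph{tight} at $\lambda$ if $\rank A_V\le\dim V$, with $A_V$ as in Section \ref{sec:comparison}. Both $0$ and $\C^s$ are tight. Apply Lemma \ref{lem:minors} with $\xi$ and a basis of $V$ as variables. It shows that the pairs consisting of $\lambda$ and a flag of tight subspaces of given dimensions form a projective algebraic set. Its projection to $\PP$ is finite or onto.

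Choose a longest type of flag for which the projection is onto, and let $Y$ be the normalization of an irreducible curve in the corresponding set which maps onto $\PP$. We get a holomorphic family
\[
0=V_0\subset V_1(\zeta)\subset\dots\subset V_m=\C^s,\qquad\zeta\in Y,
\]
of flags which are tight at $\lambda(\zeta)$. For $\zeta$ outside a finite set, no tight subspace lies strictly between two consecutive members.

\subsubsection{Intermediate subspaces}
Minimize $\max_l|q_l|$ over the unit vectors $\xi$ representing $\lambda(\zeta)$ and over orthonormal bases of all strictly intermediate subspaces, if there are any. The minimum is a continuous semialgebraic function on $Y$ with finitely many zeros. By \L ojasiewicz's inequality it dominates a multiple of a power of the distance to these zeros. Hence there is $\sigma_0(\zeta)\ge0$, with $1/\sigma_0$ tempered, such that
\begin{equation}\label{eq:between}
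r_{A_V}(\sigma)>\dim V\qquad\text{if }V_{j-1}\subsetneq V\subsetneq V_j\text{ and }\sigma<\sigma_0(\zeta).
\end{equation}

\subsubsection{Members of the flag}
Let $d=\dim V_j$ and $E_j(\zeta,\sigma)=d-r_{A_{V_j}}(\sigma)\ge0$. We claim that
\begin{equation}\label{eq:members}
\int_YE_j(\zeta,\sigma)=O(\sigma^c)\qquad\text{for some }c>0.
\end{equation}
Pick $\zeta_0$ with $\lambda(\zeta_0)=\infty$. Choose a meromorphic $s\times d$ matrix $W(\zeta)$ whose columns span $V_j$ and which is finite and of rank $d$ at $\zeta_0$. Let $\widetilde L$ be the version of $L$ with $\xi=(1/\lambda,1)$, and let $\alpha_i(\zeta)$ be the row blocks of $\widetilde LW$.

At $\zeta_0$ the range of $\widetilde LW$ is closed and has dimension $d$. It lies in the direct sum of the closures of the ranges of the $\alpha_i$, which by tightness has dimension at most $d$. So the two spaces coincide, and the ranks $\rho_i$ of the $\alpha_i(\zeta_0)$ add up to $d$. Let $\iota_i$ be the inclusion of the $i$th block and $W^+$ a scalar left inverse of $W$. The matrix $\widetilde LWW^+\widetilde L^{-1}$ is the identity on the range of $\widetilde LW$, so at $\zeta_0$
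\[
\alpha_i=\alpha_i\,(W^+\widetilde L^{-1}\iota_i)\,\alpha_i.
\]
The conditional expectation onto $\A_i$ maps $\cA$ into $\cA_i$, since it annihilates alternating centered words of length at least two. Applying it, we find $y_i$ over $\cA_i$ with $\alpha_i=\alpha_iy_i\alpha_i$ at $\zeta_0$.

Thus $1-y_i\alpha_i(\zeta_0)$ is an idempotent of rank $d-\rho_i$. By Lemma \ref{lem:family}, the matrix
\[
M_i(\zeta)=1-y_i\alpha_i(\zeta_0)+y_i\alpha_i(\zeta)
\]
has a tempered inverse, and $r_{y_i\alpha_i}(\sigma)\ge\rho_i-N_{M_i}(\sigma)$. Now $y_i\alpha_i$ is $a_iV_j$ multiplied on both sides by matrices, the product $\kappa(\zeta)$ of whose norms is tempered. Therefore $E_j(\zeta,\sigma)\le\sum_iN_{M_i}(\kappa\sigma)$, and \eqref{eq:members} follows from Markov's inequality.

\subsubsection{The diagonal blocks}
Let $P_j$ be the direct sum of the range projections of the $a_iV_j$, so that $\Tr P_j\le\dim V_j$. With respect to the flags $V_j$ and $P_j$, the matrix $L$ is triangular. Its diagonal blocks
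\[
L_j=(1-P_{j-1})L(V_j-V_{j-1}),
\]
regarded as acting on $V_j\ominus V_{j-1}$, are separated. Let $0\ne\Pi\le V_j-V_{j-1}$ and $V=V_{j-1}+\Pi$. Multiplication by $1-P_{j-1}$ changes $A_V$ by a matrix of rank at most $\dim V_{j-1}$. So for $L_j$ the quantity \eqref{eq:deficiency} is at most $(\dim V-r_{A_V}(\sigma))_+$. Take $\sigma=\sqrt\delta$. Then Proposition \ref{prop:key} and \eqref{eq:between} give
\[
\nu_{L_j}(\delta^s)^2=O\big(\delta+1_{\{\sigma_0\le\sqrt\delta\}}+E_j(\zeta,\sqrt\delta)\big).
\]
By back substitution, $L$ is bounded below by $c't^m$ on the direct sum of the spectral subspaces $\{|L_j|>t\}$, where $t\le1$ and $c'>0$ depends only on $m$. Hence $N_L(c't^m/2)\le2\sum_j\nu_{L_j}(t)$. By \eqref{eq:members}, $\int_YN_L(t)$ decays like a power of $t$, so $L^{-1}$ is tempered. This proves the following theorem, whose converse part is trivial.

\begin{theorem}\label{thm:general}
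Let $\cA_1,\dots,\cA_k$ be unital subalgebras of $\A$ which generate free von Neumann algebras. All square matrices over the algebra generated by $\cA_1,\dots,\cA_k$ are regular if and only if all square matrices over each $\cA_i$ are regular.
\end{theorem}

\begin{corollary}
Let $x_1,\dots,x_k$ be $\star$-free. All polynomials without adjoints in $x_1,\dots,x_k$ are regular if and only if each $x_i$ is regular.
\end{corollary}

\begin{proof}
It suffices to show that if $x$ is regular, then so is every square matrix $T(x)$ over $\C[x]$. On a suitable branched cover $Y$ of the $\lambda$-sphere,
\[
\det(T(z)-\lambda)=c(\lambda)\prod_j(z-z_j),
\]
with $c$ a nonzero polynomial and $z_j$ meromorphic. No $z_j$ is constant, since a fixed scalar matrix has finitely many eigenvalues. So each $(x-z_j)^{-1}$ is tempered, and by Cramer's rule $(T(x)-\lambda)^{-1}$ is tempered.
\end{proof}

\section{Final remarks: limits of the estimates}\label{sec:final}

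Some hypothesis on non-normal variables is unavoidable. Let $x$ be the direct sum of the nilpotent Jordan blocks $J_m$, where $J_m$ carries trace $w_m$. For $|\lambda|\le1/4$, all but one of the singular values of $J_m-\lambda$ are at least $3/4$, while their product is $|\lambda|^m$. Hence
\[
\err_\epsilon(x-\lambda)\ge\big(\log3-\tfrac12\big)\sum_{m\ge2\log(1/\epsilon)}w_m,
\]
which can tend to zero as slowly as one likes.

Theorem \ref{thm:general} gives no explicit exponent. For normal variables we have determined the order of the error in $L^p$ only for $p>4$. For $p=4$, \eqref{eq:classical} gives it up to a logarithm. For $p=2$, Theorem \ref{thm:comparison} with the independent coupling gives the bound $O(\epsilon^{1/s}\sqrt{\log(1/\epsilon)})$, whereas the nilpotent example shows that the exponent is at most $1/\lceil s/2\rceil$. We do not know where between these two values the truth lies.

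\end{document}
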